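\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs,enumitem,tikz}
\usepackage[colorlinks,linkcolor=red!60!black,citecolor=blue!60!black]{hyperref}
\setlist{itemsep=0mm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}

\newcommand{\brk}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\ch}{ch}

\title{\bf Determining the minimum crossing number\\ of graphs with $5n$ to $6n$ edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\kappa(n,e)$ be the smallest crossing number of a simple graph of order $n$ and size $e$. For $e\le 5n$, its value is known up to an additive constant. Pach, Radoi\v{c}i\'c, Tardos and T\'oth conjectured in 2006 that $\kappa(n,e)\ge \frac{25}{6}e-\frac{35}{2}(n-2)$, and the closest result so far is the bound $\frac{37}{9}e-\frac{155}{9}(n-2)$ of B\"ungener and Kaufmann. We prove the conjecture and characterize the graphs attaining equality. We then show that
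$\kappa(n,e)=\left\lceil \frac{25}{6}e-\frac{35}{2}(n-2)\right\rceil$
whenever $5n+14\le e\le 6n-33$.
\end{abstract}

\section{Introduction}\label{sec1}

\subsection{Sizes of $k$-planar graphs and crossing numbers of sparse graphs}

Graphs in this paper are finite and have no loops or parallel edges. The \emph{crossing number} $\crs(G)$ is the least number of crossings in a drawing of $G$ in the plane. A graph is \emph{$k$-planar} if some drawing of it has at most $k$ crossings on every edge.

The density problem for such drawings has two ends. At the sparse end, Huang, Ouyang, Zhang and Dong \cite{HOZD} sharpened the estimates of \cite{Br,BT} to an exact formula: a maximal $1$-plane graph of order $n\ge5$ has at least $\lceil \frac73n\rceil-3$ edges, and this is attained for every such $n$. At the dense end, a drawing of order $n\ge 3$ with at most $k$ crossings per edge has at most $4n-8$, $5n-10$, $5.5n-11$ and $6n-12$ edges for $k=1,2,3,4$, respectively (see \cite{PT,PRTT,A}). For $k=5$, the bound $7n-14$ was obtained in \cite{BFKP}.

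A main motivation for these upper bounds is a finer question, raised by Erd\H{o}s and Guy \cite{EG}: how many crossings do $e$ edges force? Let $\kappa(n,e)$ be the minimum of $\crs(G)$ over all graphs $G$ of order $n$ and size $e$. The Crossing Lemma \cite{ACNS,L} gives its order of magnitude for $e\ge4n$. The value $\kappa(n,\binom n2)$ is the subject of the Harary--Hill conjecture, a proof of which was recently announced \cite{OAI} (see also \cite{Ba}). For sparse graphs, Euler's formula gives $\kappa(n,e)\ge e-3(n-2)$, and $1$-planar graphs show that this is tight up to an additive constant for $3(n-2)\le e\le 4(n-2)$. The next range was settled by Pach, Radoi\v{c}i\'c, Tardos and T\'oth.

\begin{theorem}[\cite{PRTT}]\label{thm-prtt}
For $n\ge3$, we have $\kappa(n,e)\ge \frac73e-\frac{25}{3}(n-2)$. This is tight up to an additive constant when $4(n-2)\le e\le 5(n-2)$.
\end{theorem}

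In the same paper they proved $\kappa(n,e)\ge 4e-\frac{103}{6}(n-2)$ and proposed a sharp bound for the range that follows.

\begin{conjecture}[\cite{PRTT}]\label{conj}
For $n\ge3$, we have $\kappa(n,e)\ge \frac{25}{6}e-\frac{35}{2}(n-2)$.
\end{conjecture}

Ackerman \cite{A} obtained $\kappa(n,e)\ge 5e-\frac{139}{6}(n-2)$ from his theorem on $4$-planar graphs. B\"ungener and Kaufmann improved both estimates by studying dense $2$-planar and $3$-planar drawings.

\begin{theorem}[\cite{BK}]\label{thm-bk}
For $n\ge 3$, we have $\kappa(n,e)\ge \frac{37}{9}e-\frac{155}{9}(n-2)$ and $\kappa(n,e)\ge 5e-\frac{203}{9}(n-2)$.
\end{theorem}

We prove Conjecture~\ref{conj} and find all extremal graphs. Call a drawing \emph{tiled} if it arises from a plane graph with only pentagonal and hexagonal faces by drawing all diagonals in every face (see Figure~\ref{fig-tiles}).

\begin{theorem}\label{main1}
Every graph $G$ of order $n\ge3$ and size $e$ satisfies
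\[
\crs(G)\ge \frac{25}{6}\,e-\frac{35}{2}\,(n-2),
\]
with equality if and only if $G$ has a tiled drawing.
\end{theorem}

Together with a construction, this yields an exact formula.

\begin{theorem}\label{main2}
$\kappa(n,e)=\left\lceil \frac{25}{6}e-\frac{35}{2}(n-2)\right\rceil$ for all integers $n,e$ with $5n+14\le e\le 6n-33$.
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] For $0\le e\le 6n-33$,
\[
\kappa(n,e)=\max\left\{0,\ e-3n,\ \tfrac73e-\tfrac{25}{3}n,\ \tfrac{25}{6}e-\tfrac{35}{2}n\right\}+O(1).
\]
\item[(b)] For $n\ge 3$ and every $e$, we have $\kappa(n,e)\ge 5e-\frac{45}{2}(n-2)$.
\end{enumerate}
\end{corollary}

By (b), the formula of Theorem~\ref{main2} cannot continue beyond $e=6n+O(1)$. We do not determine $\kappa(n,e)$ past that point.

The proof of Theorem~\ref{main1} is by discharging, and it uses none of the density bounds above. The idea of moving charge to triangles along strips of quadrilaterals is due to Ackerman and Tardos \cite{AT}. It was refined, with additional payments from the faces beside a triangle, in \cite{A,BK,BFKP}. Our Euler identity is of the type studied in \cite{K}. Earlier linear bounds were mostly deduced by deleting edges and applying density theorems. Here the number of crossings enters the initial charge, so that every quadrilateral of a strip has something to give. We also balance a whole fan of triangles at once, using the strips that serve no triangle.

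\subsection{Terminology and definitions}

We write $\brk{a,b}$ for the set of integers from $a$ to $b$. Drawings are taken on the sphere and are assumed to be \emph{good}: edges are simple arcs, two edges have at most one common point (a shared end or a proper crossing), and no crossing lies on three edges. It is well known that every graph $G$ has a good drawing with exactly $\crs(G)$ crossings. The numbers of vertices, edges and crossings of a drawing $D$ are denoted by $n(D)$, $e(D)$ and $\crs(D)$. An edge without crossings is \emph{clean}.

The vertices and crossings of $D$ are its \emph{nodes}. They cut the edges into \emph{segments}, and nodes and segments form a plane graph $D^\times$. This graph is simple, because two edges cannot share two points. An \emph{$i$-segment} is a segment having exactly $i$ vertices of $D$ among its two ends.

Suppose that $D^\times$ is connected. By a \emph{face} of $D$ we mean a face of $D^\times$. For a face $R$, let $|R|$ be the length of its boundary walk, and let $v(R)$ be the number of times this walk visits a vertex of $D$. A face with $v(R)=i$ and $|R|=3$, $4$ or $5$ is an \emph{$i$-triangle}, \emph{$i$-quadrilateral} or \emph{$i$-pentagon}, respectively. The \emph{neighbours} of a face are the faces across its boundary segments.

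A \emph{tile} is a closed disc bounded by a $5$-cycle or $6$-cycle of clean edges, inside which the drawing is homeomorphic to that of all diagonals of a convex polygon. Thus $D$ is \emph{tiled} if its tiles cover the sphere. A pentagonal tile contains $5$ diagonals and $5$ crossings. A hexagonal tile contains $9$ diagonals and $15$ crossings, and each of its three long diagonals is crossed four times.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \i/\a in {1/90,2/162,3/234,4/306,5/18} \coordinate (p\i) at (\a:1.5);
\draw[very thick] (p1)--(p2)--(p3)--(p4)--(p5)--cycle;
\draw (p1)--(p3)--(p5)--(p2)--(p4)--cycle;
\foreach \i in {1,...,5} \filldraw[fill=white] (p\i) circle (2.5pt);
\begin{scope}[xshift=5cm]
\foreach \i/\a in {1/7,2/53,3/127,4/173,5/247,6/293} \coordinate (h\i) at (\a:1.5);
\draw[very thick] (h1)--(h2)--(h3)--(h4)--(h5)--(h6)--cycle;
\draw (h1)--(h3)--(h5)--cycle (h2)--(h4)--(h6)--cycle;
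\draw (h1)--(h4) (h2)--(h5) (h3)--(h6);
\foreach \i in {1,...,6} \filldraw[fill=white] (h\i) circle (2.5pt);
\end{scope}
\end{tikzpicture}
\caption{A pentagonal tile and a hexagonal tile}\label{fig-tiles}
\end{figure}

Section~\ref{sec2} reduces the problem and defines the initial charges. Section~\ref{sec3} introduces corridors and fans and lists the discharging rules, whose outcome is examined in Section~\ref{sec4}. Theorem~\ref{main1} is proved in Section~\ref{sec5}. The construction, Theorem~\ref{main2} and Corollary~\ref{cor} are treated in Section~\ref{sec6}.

\section{Preliminaries}\label{sec2}

For a drawing $D$, put
\[
\Phi(D)=6\crs(D)-25\,e(D)+105\,(n(D)-2).
\]
Our goal is to show that $\Phi(D)\ge0$ when $n(D)\ge3$, with equality exactly for tiled drawings.

\begin{lemma}\label{le-tiled}
If $D$ is tiled by $p$ pentagonal and $h$ hexagonal tiles, then
\[
2(n(D)-2)=3p+4h,\qquad e(D)=\tfrac{15}{2}p+12h,\qquad \crs(D)=5p+15h,
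\]
and hence $\Phi(D)=0$.
\end{lemma}

\begin{proof}
The clean edges form a connected spanning plane graph with $(5p+6h)/2$ edges and $p+h$ faces. Euler's formula gives the first identity. The other two follow by adding up over the tiles.
\end{proof}

We call $D$ \emph{reduced} if every vertex has degree at least $5$, every edge is crossed at most four times, and $D^\times$ is connected.

\begin{lemma}\label{le-red}
Assume that $\Phi\ge 0$ for all reduced drawings. Then $\Phi(D)>0$ for every drawing $D$ with $n(D)\ge3$ that is not reduced.
\end{lemma}

\begin{proof}
We use induction on $n(D)+e(D)$. If $n(D)=3$, then $\Phi(D)\ge105-75>0$. Let $n(D)\ge4$. By the assumption and the induction hypothesis, $\Phi\ge0$ for all smaller drawings with at least three vertices.

If a vertex $u$ has degree at most $4$, then $\Phi(D)\ge\Phi(D-u)+105-100>0$. If an edge $f$ has at least five crossings, then $\Phi(D)\ge\Phi(D-f)+30-25>0$. In the remaining case $D^\times$ is disconnected and all degrees are at least $5$. Then $D$ is the union of two disjoint drawings $D_1$ and $D_2$ with at least six vertices each, and $\Phi(D)=\Phi(D_1)+\Phi(D_2)+210>0$.
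\end{proof}

From here to the end of Section~\ref{sec4}, $D$ is a reduced drawing. Since $D^\times$ is simple and has no node of degree $1$, a boundary walk needs at least three steps to return to a node. So every face has length at least $3$, and every face of length at most $5$ is bounded by a cycle.

The \emph{initial charge} of a face $R$ is
\[
\ch(R)=111\,|R|+49\,v(R)-420.
\]

\begin{lemma}\label{le-sum}
The initial charges sum to $4\Phi(D)$.
\end{lemma}

\begin{proof}
Write $n=n(D)$, $e=e(D)$ and $c=\crs(D)$. The graph $D^\times$ has $n+c$ nodes and $e+2c$ segments, so it has $e+c-n+2$ faces. Also $\sum_R|R|=2e+4c$ and $\sum_R v(R)=2e$. Therefore
\[
\sum_R\ch(R)=111(2e+4c)+98e-420(e+c-n+2)=24c-100e+420(n-2).\qedhere
\]
\end{proof}

The initial charges of the shortest faces are as follows.
\begin{center}
\begin{tabular}{lrrrr}
\toprule
 & $v=0$ & $v=1$ & $v=2$ & $v=3$\\
\midrule
triangle & $-87$ & $-38$ & $11$ & $60$\\
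quadrilateral & $24$ & $73$ & $122$ & $171$\\
pentagon & $135$ & $184$ & $233$ & $282$\\
\bottomrule
\end{tabular}
\end{center}
Only $0$-triangles and $1$-triangles have negative charge, and we call them \emph{needy}. We call $0$-pentagons and $1$-quadrilaterals \emph{light}. A face of length at least $4$ that is neither light nor a $0$-quadrilateral is \emph{heavy}.

\section{Corridors, fans and the rules applied}\label{sec3}

A \emph{port} is an occurrence of a $0$-segment on the boundary walk of a light or heavy face. Its \emph{value} is $27$ if the face is a $0$-pentagon, $31$ if it is a $1$-quadrilateral, and $40$ if it is heavy.

Let $\Delta$ be a needy triangle and let $\sigma$ be a $0$-segment on its boundary. Leave $\Delta$ across $\sigma$. Whenever a $0$-quadrilateral is entered, leave it across the opposite side, and stop on entering a face of any other type. The route so obtained is a \emph{corridor} of $\Delta$. A $1$-triangle has one corridor and a $0$-triangle has three.

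\begin{lemma}\label{le-cor}
Every corridor ends at a port. In particular, the face across a $0$-segment of a needy triangle is never a triangle.
\end{lemma}

\begin{proof}
Let $x$ be the node of $\Delta$ not on $\sigma$, and let $f$ and $f'$ be the two edges that carry the sides of $\Delta$ at $x$. Every segment crossed by the corridor is a $0$-segment joining a node of $f$ to a node of $f'$. At each step, these two nodes advance by one segment along $f$ and $f'$, away from $x$. Hence the corridor ends. If its last face were a triangle, then the third node of that triangle would be a common point of $f$ and $f'$ other than $x$, which is impossible. So the last face is light or heavy.
\end{proof}

A corridor can be traced backwards uniquely. Thus at most one corridor ends at each port, and each pair of opposite sides of a $0$-quadrilateral is used at most once by corridors. A port is \emph{active} if a corridor ends at it, and \emph{idle} otherwise. A $0$-quadrilateral is \emph{busy} if both of its pairs of opposite sides are used.

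A corridor is \emph{poor} if it passes through no $0$-quadrilateral and ends in a light face. A $1$-triangle is \emph{poor} if its corridor is poor.

\medskip
\noindent\textbf{Fans.}
Two $1$-triangles that share a $1$-segment have the same vertex, and their $0$-segments are consecutive segments of one edge. As no edge is a closed curve, a chain of such triangles cannot close up. So the $1$-triangles are partitioned into maximal sequences $\Delta_1,\dots,\Delta_t$ with $\Delta_i=ux_{i-1}x_i$, where $u$ is a vertex and $x_0,\dots,x_t$ are consecutive crossings on an edge. Such a sequence is a \emph{fan} (see Figure~\ref{fig-fan}).

The segments $ux_0$ and $ux_t$ are the \emph{rims} of the fan. Let $C_i$ be the face across $x_{i-1}x_i$ from $\Delta_i$. For $i\in\brk{1,t-1}$, let $\tau_i$ be the segment that continues $ux_i$ beyond $x_i$; it lies between $C_i$ and $C_{i+1}$. We call $\tau_1,\dots,\tau_{t-1}$ the \emph{spikes} of the fan.

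\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[gray!15] (0,0)--(-2.1,1.6)--(2.1,1.6)--cycle;
\draw (-3.3,1.6)--(3.3,1.6);
\foreach \x in {-2.1,-0.7,0.7,2.1} \draw (0,0)--({1.7*\x},2.72);
\filldraw[fill=white] (0,0) circle (2.5pt) node[below=2pt] {$u$};
\node at (-1.05,1.22) {$\Delta_1$};
\node at (0,1.22) {$\Delta_2$};
\node at (1.05,1.22) {$\Delta_3$};
\node at (-1.85,2.15) {$C_1$};
\node at (0,2.15) {$C_2$};
\node at (1.85,2.15) {$C_3$};
\node at (-1.25,2.95) {$\tau_1$};
\node at (1.25,2.95) {$\tau_2$};
\node at (-2.3,1.38) {$x_0$};
\node at (2.3,1.38) {$x_3$};
\end{tikzpicture}
\caption{A fan with $t=3$}\label{fig-fan}
\end{figure}

\begin{lemma}\label{le-rim}
Each rim has a $1$-triangle on exactly one side, and no spike has a triangle on either side. A $1$-segment serves at most once as a rim or a spike.
\end{lemma}

\begin{proof}
The statement on rims follows from the maximality of a fan, and that on spikes from Lemma~\ref{le-cor}. So no rim is a spike. A rim determines its fan through its $1$-triangle. If a spike $\tau_i$ is a $1$-segment, then $x_i$ is its only end that is a crossing, so $\tau_i$ determines $ux_i$ and hence the fan.
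\end{proof}

\noindent\textbf{Critical triangles.}
A $0$-triangle is \emph{critical} if its three neighbours are light and at least two of them are $0$-pentagons. Let $\Delta$ be critical. At each corner $x$ of $\Delta$ there are two segments that are not sides of $\Delta$. We call them \emph{legs}, and we call the face between them the face \emph{opposite} to $\Delta$ at $x$. Each of the three edges that bound $\Delta$ carries two legs. A corner is \emph{firm} if all four legs carried by the two edges through it are $0$-segments.

\begin{lemma}\label{le-firm}
Let $\Delta$ be a critical triangle.
\begin{enumerate}
\item[(a)] If all neighbours of $\Delta$ are $0$-pentagons, then all three corners are firm. Otherwise exactly one corner is firm, and it is an end of the side that $\Delta$ shares with a $1$-quadrilateral.
\item[(b)] Let $x$ be a firm corner with legs $xy$ and $xy'$. The segments that continue these legs beyond $y$ and $y'$ are $1$-segments ending at different vertices. If the face opposite to $\Delta$ at $x$ is a $0$-triangle, then its neighbour across $yy'$ is heavy.
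\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f_1,f_2,f_3$ be the edges bounding $\Delta$. On the boundary of the neighbour across the side on $f_3$, this side lies between a leg on $f_1$ and a leg on $f_2$. The three neighbours account in this way for all six legs. For a $0$-pentagon both legs are $0$-segments, which proves the first statement. If the neighbour across $f_3$ is a $1$-quadrilateral, then exactly one of its two legs is a $1$-segment, say the leg on $f_2$. Then the crossing of $f_1$ and $f_3$ is the only firm corner.

(b) Each of the two edges through $x$ contains two corners of $\Delta$ and the far ends of its two legs. These are four crossings, so the edge has no others, and the continuing segments are $1$-segments. They end at different vertices, since the two edges cross. If the opposite face is the triangle $xyy'$, then both continuing segments bound its neighbour $R$ across $yy'$. Hence $|R|\ge4$ and $v(R)\ge2$, so $R$ is heavy.
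\end{proof}

\noindent\textbf{Discharging rules.}
\begin{itemize}
\item[(R1)] Every face that is not a $1$-triangle places $\frac{11}{2}$ on each $1$-segment of its boundary walk, once for each occurrence.
\item[(R2)] For each of its corridors, a needy triangle receives the value of the port from the last face, and $11$ from each $0$-quadrilateral passed.
\item[(R3)] Whenever an idle port and an active port are consecutive on the boundary walk of a face, this face sends $11$ to the triangle whose corridor ends at the active port.
\item[(R4)] Every fan collects the charge on its two rims and on those of its spikes that are $1$-segments.
\item[(R5)] Let $x$ be a firm corner of a critical triangle $\Delta$. If the face opposite to $\Delta$ at $x$ is a $0$-triangle or a busy $0$-quadrilateral, then it sends $2$ to $\Delta$.
\end{itemize}

By Lemma~\ref{le-rim}, rule (R4) collects no charge twice. It yields $\frac{11}{2}$ from each rim and $11$ from each spike that is a $1$-segment. Under (R2), a poor corridor yields at least $27$, and any other corridor yields at least $\min\{27+11,40\}=38$.

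\section{Properties of the final charges}\label{sec4}

The \emph{final charge} of a fan is the total charge of its triangles after discharging, together with what it collects under (R4). By Lemma~\ref{le-sum}, the final charges of the fans, of the faces other than $1$-triangles, and of the $1$-segments add up to $4\Phi(D)$. The $1$-segments clearly end with nonnegative charge. We now consider the rest.

\begin{lemma}\label{le-faces}
Every face that is not needy has nonnegative final charge. The final charge is positive for a $3$-triangle, for a heavy face, for a light face with an idle port, and for a $0$-quadrilateral that sends nothing under (R5).
\end{lemma}

\begin{proof}
A $2$-triangle starts with $11$ and pays $2\cdot\frac{11}{2}$. A $3$-triangle keeps its charge $60$.

An active port costs its face exactly its value. An idle port costs at most $22$ under (R3), which is less than its value. So the statements on light faces follow from
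\[
135=5\cdot27\qquad\text{and}\qquad 73=2\cdot31+2\cdot\tfrac{11}{2}.
\]

Let $R$ be heavy. If $|R|\ge6$, then $\ch(R)\ge111|R|-420\ge41|R|$, while $R$ pays at most $40|R|$. If $|R|=5$, then $v(R)\ge 1$ and $R$ has at most three ports, so it pays at most $3\cdot40+11<184$. If $|R|=4$, then $v(R)\ge2$ and $R$ has at most one port, so it pays at most $40+3\cdot\frac{11}{2}<122$.

Finally, a $0$-quadrilateral $W$ starts with $24$ and pays at most $22$ under (R2). It remains to show that $W$ pays at most once under (R5). If $W$ pays at a corner $x$, then $W$ is busy. Moreover, the faces across its two sides at $x$ are neighbours of a critical triangle, so they are light. If $W$ paid at two corners, it would therefore have light faces across two opposite sides. But the corridor using these sides enters $W$ from a needy triangle or a $0$-quadrilateral, a contradiction.
\end{proof}

\begin{lemma}\label{le-fan}
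Every fan has nonnegative final charge. The final charge is positive if the corridor of one of its triangles ends in a $1$-quadrilateral.
\end{lemma}

\begin{proof}
Let $\Delta_1,\dots,\Delta_t$ be a fan with $q$ poor triangles, and let $C_i$ and $\tau_i$ be as in Section~\ref{sec3}. The fan starts with $-38t$. It receives at least $38t-11q$ under (R2), and at least $4$ more if one of its corridors ends in a $1$-quadrilateral. Its rims yield $11$. This proves the lemma when $q\le1$. For $q\ge 2$, it suffices to find a further $11$ for each poor triangle $\Delta_i$ other than the last one.

Let $\Delta_j$ be the next poor triangle after $\Delta_i$. The faces $C_i$ and $C_j$ are light. If $\tau_i$ is a $1$-segment, then it yields $11$ under (R4).

Otherwise $\tau_i$ is a port of $C_i$, consecutive to the port at which the corridor of $\Delta_i$ ends. We show that it is idle, so that $\Delta_i$ receives $11$ under (R3). Suppose that a corridor ends at this port, and trace it backwards. It first enters $C_{i+1}$ across $\tau_i$. If it enters a $0$-quadrilateral $C_k$ across $\tau_{k-1}$, where $k<j$, then the opposite side is $\tau_k$, and it continues into $C_{k+1}$. Since $C_j$ is not a $0$-quadrilateral, the corridor starts in one of $C_{i+1},\dots,C_j$. By Lemma~\ref{le-cor}, none of these faces is a triangle, a contradiction.

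The amounts found for different $i$ come from different spikes, so the lemma follows.
\end{proof}

\begin{lemma}\label{le-opp}
Let $x$ be a firm corner of a critical triangle $\Delta$, and let $W$ be the face opposite to $\Delta$ at $x$. Each leg at $x$ is a port of a neighbour of $\Delta$. If one of these two ports is idle, then $\Delta$ receives $11$ for it under (R3). If both are active, then $W$ is a $0$-triangle or a busy $0$-quadrilateral, and $\Delta$ receives $2$ from $W$ under (R5).
\end{lemma}

\begin{proof}
Each leg at $x$ is a $0$-segment between $W$ and a light neighbour of $\Delta$. On the boundary of this neighbour it is consecutive to a side of $\Delta$, and that side is an active port. This proves the first two assertions.

Suppose that both ports are active. Their corridors arrive from $W$, so $W$ is a needy triangle or a $0$-quadrilateral. It is not a $1$-triangle, because it is bounded by two $0$-segments. If it is a $0$-quadrilateral, then the two legs are adjacent sides of $W$. Hence both pairs of opposite sides are used, and $W$ is busy.
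\end{proof}

\begin{lemma}\label{le-zero}
Every $0$-triangle has nonnegative final charge, and the final charge is positive unless the triangle is critical.
\end{lemma}

\begin{proof}
A $0$-triangle $\Delta$ starts with $-87$, and it can pay only under (R5). If it does pay, then it has a heavy neighbour by Lemma~\ref{le-firm}(b). In that case it receives at least $40+27+27=94$ and pays at most $6$, so its final charge is positive. We may thus assume that $\Delta$ pays nothing.

If some corridor of $\Delta$ is not poor, then $\Delta$ receives at least $38+27+27=92$. If all three are poor and at least two end in $1$-quadrilaterals, then it receives at least $27+31+31=89$.

In the remaining case $\Delta$ is critical. By Lemma~\ref{le-opp}, each firm corner brings at least $2$ in addition to the amount received under (R2). By Lemma~\ref{le-firm}(a), the total is at least $3\cdot27+3\cdot2=87$ if all neighbours are $0$-pentagons, and at least $27+27+31+2=87$ otherwise.
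\end{proof}

\section{An inequality involving order, size and crossings}\label{sec5}

\subsection{The inequality}

\begin{proposition}\label{pr-ineq}
Every drawing $D$ with $n(D)\ge3$ satisfies $\Phi(D)\ge0$. If equality holds, then $D$ is reduced and all final charges are zero.
\end{proposition}

\begin{proof}
For a reduced drawing, $4\Phi(D)$ is the sum of the final charges, and these are nonnegative by Lemmas~\ref{le-faces}, \ref{le-fan} and~\ref{le-zero}. All other drawings are covered by Lemma~\ref{le-red}.
\end{proof}

\subsection{The case of equality}

\begin{proposition}\label{pr-eq}
If $n(D)\ge3$ and $\Phi(D)=0$, then $D$ is tiled.
\end{proposition}

\begin{proof}
By Proposition~\ref{pr-ineq} and the lemmas of Section~\ref{sec4}, $D$ is reduced and has the following properties.
\begin{enumerate}
\item[(i)] There is no heavy face and no $3$-triangle. Hence every face $R$ with $v(R)\ge 2$ is a $2$-triangle.
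\item[(ii)] Every port is active.
\item[(iii)] Every $0$-triangle is critical, and every $0$-quadrilateral is opposite to a $0$-triangle at some corner.
\item[(iv)] No corridor of a $1$-triangle ends in a $1$-quadrilateral.
\item[(v)] No charge remains on any $1$-segment.
\end{enumerate}

\begin{claim}\label{cl1}
Let $x$ be a firm corner of a $0$-triangle, with legs $xy$ and $xy'$. The opposite face at $x$ is a $0$-quadrilateral $xyzy'$, and its neighbours across $yz$ and $y'z$ are $1$-triangles. The corridors of these $1$-triangles end at the ports $xy'$ and $xy$, respectively.
\end{claim}

\begin{proof}
By (ii) and Lemma~\ref{le-opp}, the opposite face is a $0$-triangle or a $0$-quadrilateral. The former is excluded by (i) and Lemma~\ref{le-firm}(b). The corridor ending at the port $xy'$ enters the quadrilateral across $yz$, coming from a needy triangle or a $0$-quadrilateral. By Lemma~\ref{le-firm}(b), the face it comes from is bounded by a $1$-segment at $y$, so this face is a $1$-triangle. The side $y'z$ is symmetric.
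\end{proof}

\begin{claim}\label{cl2}
There is no $1$-quadrilateral.
\end{claim}

\begin{proof}
Let $Q$ be a $1$-quadrilateral. By (ii) and (iv), a corridor of a $0$-triangle $\Delta$ ends in $Q$. As $\Delta$ is critical, $Q$ is a neighbour of $\Delta$. By Lemma~\ref{le-firm}(a), their common side has a firm corner as an end, so one leg at this corner is a port of $Q$. By Claim~\ref{cl1}, the corridor of a $1$-triangle ends at that port, contrary to (iv).
\end{proof}

\begin{claim}\label{cl3}
Every $0$-triangle and every $0$-quadrilateral lies in a hexagonal tile.
\end{claim}

\begin{proof}
Let $\Delta$ be a $0$-triangle. By Claim~\ref{cl2}, its neighbours are $0$-pentagons and all its corners are firm. Number its legs cyclically modulo $6$. Let $y_i$ be the far end of the $i$-th leg, and let $g_i$ be the edge that crosses the leg's edge at $y_i$. By Lemma~\ref{le-firm}(b), the leg is continued by a $1$-segment $y_iu_i$. The six vertices $u_i$ are distinct, being the ends of three pairwise crossing edges.

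The face between the $i$-th and $(i+1)$-st legs is either a neighbouring $0$-pentagon or an opposite $0$-quadrilateral. In both cases it has exactly one node $z_i$ on neither leg, and $z_i$ is the crossing of $g_i$ and $g_{i+1}$. Its neighbours across $y_iz_i$ and $y_{i+1}z_i$ are $1$-triangles. For the quadrilateral this is Claim~\ref{cl1}. For the pentagon it holds because both ports are active and both neighbours are bounded by $1$-segments.

It follows that, immediately after $z_i$, the edge $g_{i+1}$ ends at $u_i$ and the edge $g_i$ ends at $u_{i+1}$. So $g_i=u_{i-1}u_{i+1}$, and its crossings are $z_{i-1},y_i,z_i$. By (i), the face at $z_i$ between $z_iu_i$ and $z_iu_{i+1}$ is a $2$-triangle, so $u_iu_{i+1}$ is a clean edge. The faces found here make up a hexagonal tile. It contains the three faces opposite to $\Delta$, so the statement on $0$-quadrilaterals follows from (iii).
\end{proof}

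Now let $P$ be a $0$-pentagon lying in no hexagonal tile. Corridors do not cross clean edges. Hence, by (ii) and Claim~\ref{cl3}, all five neighbours of $P$ are $1$-triangles. The five edges bounding $P$ thus form a pentagram, in which every edge has exactly two crossings. At each corner of $P$, the face between the two segments not on $P$ has two vertices, so it is a $2$-triangle by (i). Therefore $P$ lies in a pentagonal tile.

The corridor of any $1$-triangle ends in a $0$-pentagon, so the triangle lies in the tile of that pentagon. A $2$-triangle places charge on its $1$-segments. By (v) and Lemma~\ref{le-rim}, these segments are rims, so the $2$-triangle lies in the same tile as a $1$-triangle. Thus every face lies in a tile.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main1}.}
Let $D$ be a drawing of $G$ with $\crs(G)$ crossings. The inequality is Proposition~\ref{pr-ineq} applied to $D$. If equality holds, then $D$ is tiled by Proposition~\ref{pr-eq}. Conversely, a tiled drawing of $G$ attains the bound by Lemma~\ref{le-tiled}. \hfill$\Box$

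\section{Proof of Theorem~\ref{main2}}\label{sec6}

\subsection{Tiled drawings with prescribed numbers of tiles}

A \emph{fullerene} is a cubic $3$-connected plane graph with $12$ pentagonal faces, all other faces being hexagons. We use three known results.

\begin{lemma}\label{le-known}
\begin{enumerate}
\item[(a)] {\rm(\cite{GM})} For every integer $r\ge2$, there is a fullerene with exactly $r$ hexagonal faces.
\item[(b)] {\rm(\cite{Do})} Every fullerene is cyclically $5$-edge-connected.
\item[(c)] {\rm(\cite{W})} Every plane triangulation without separating triangles is Hamiltonian.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{pr-con}
Let $p\ge12$ be even and let $h\ge12$. Some simple graph has a tiled drawing with $p$ pentagonal and $h$ hexagonal tiles.
\end{proposition}

\begin{proof}
Let $T$ be the dual of a fullerene with $p+h$ faces. It is a triangulation in which $12$ vertices have degree $5$ and the others have degree $6$. By Lemma~\ref{le-known}(b), $T$ has no separating cycle of length $3$ or $4$. In particular, it is $4$-connected and Hamiltonian.

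Deleting the vertices of degree $5$ from a Hamiltonian cycle leaves at most $12$ paths, which cover $p+h-12$ vertices. These paths contain a matching of size at least $(p+h-24)/2\ge(p-12)/2$. Let $M$ be such a matching of size exactly $(p-12)/2$. Then $T-M$ has $p$ vertices of degree $5$ and $h$ vertices of degree $6$.

We check that $T-M$ is $3$-connected. For $ab\in M$, let $abc$ and $abd$ be the two faces of $T$ containing $ab$. The paths $acb$ and $adb$ lie in $T-M$. Distinct edges of $M$ give distinct pairs $\{c,d\}$, for otherwise $c$ and $d$ would have four common neighbours and hence lie on a separating $4$-cycle. Now let $S$ be a set of at most two vertices. With at most one exception, each edge of $M$ in $T-S$ can be bypassed by a path in $T-M-S$. Since $T-S$ is $2$-connected, $T-M-S$ is connected.

The dual $H$ of $T-M$ is therefore a simple $3$-connected plane graph with $p$ pentagonal and $h$ hexagonal faces. In such a graph, the face boundaries are induced cycles, and two nonadjacent vertices lie together on at most one face. So drawing all diagonals in every face of $H$ creates no parallel edges.
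\end{proof}

\subsection{Proofs of Theorem~\ref{main2} and Corollary~\ref{cor}}

\noindent\textbf{Proof of Theorem~\ref{main2}.}
The lower bound follows from Theorem~\ref{main1}. For the upper bound, put $N=n-2$, so that $5N+24\le e\le 6N-21$. Let $p$ be the largest integer with
\[
p\equiv 2N\pmod 4\qquad\text{and}\qquad \tfrac32p\le 6N-e.
\]
Then $p$ is even, and $p\ge12$ because $6N-e\ge21$. The number $h=(2N-3p)/4$ is an integer. Put $e_0=6N-\frac32p$ and $j=e_0-e$. The maximality of $p$ gives $j\in\brk{0,5}$. Also $2h=e_0-5N\ge24$, so $h\ge12$.

Let $D_0$ be the drawing given by Proposition~\ref{pr-con}. By Lemma~\ref{le-tiled}, it has $n$ vertices and $e_0$ edges, and $\Phi(D_0)=0$. Choose $j$ hexagonal tiles and delete one long diagonal from each. Every deletion removes one edge and four crossings, so it raises $\Phi$ by $25-24=1$. The resulting drawing $D$ has $e$ edges, and
\[
6\crs(D)=25e-105(n-2)+j.
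\]
As $0\le j\le5$, we obtain $\crs(D)=\left\lceil\frac{25}{6}e-\frac{35}{2}(n-2)\right\rceil$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor}.}
(a) For $e\le5(n-2)$, this is Theorem~\ref{thm-prtt} together with the bound from Euler's formula discussed before it. For $e\ge5n+14$, it follows from Theorem~\ref{main2}. The boundedly many values in between follow because $\kappa(n,e)$ is nondecreasing in $e$ and the last two linear functions agree at $e=5n$.

(b) For $e\le6(n-2)$, the bound is implied by Theorem~\ref{main1}. Let $e>6(n-2)$, and take a drawing of order $n$ and size $e$ with $\kappa(n,e)$ crossings. By Ackerman's theorem \cite{A}, a good drawing with $n\ge 3$ vertices and more than $6(n-2)$ edges has an edge with at least five crossings. Delete such edges one at a time until $6(n-2)$ edges remain, and apply Theorem~\ref{main1} to what is left. This gives
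\[
\kappa(n,e)\ge5\bigl(e-6(n-2)\bigr)+\tfrac{15}{2}(n-2)=5e-\tfrac{45}{2}(n-2). \tag*{$\Box$}
\]

\begin{thebibliography}{99}
\small
\setlength{\itemsep}{0pt}

\bibitem{A} E. Ackerman, On topological graphs with at most four crossings per edge, Comput. Geom. 85 (2019), 101574.

\bibitem{AT} E. Ackerman and G. Tardos, On the maximum number of edges in quasi-planar graphs, J. Combin. Theory Ser. A 114 (2007), 563--571.

\bibitem{ACNS} M. Ajtai, V. Chv\'atal, M. Newborn and E. Szemer\'edi, Crossing-free subgraphs, Ann. Discrete Math. 12 (1982), 9--12.

\bibitem{Ba} M. Balko, Proof of the Harary--Hill conjecture: an exposition, arXiv:2610.34444.

\bibitem{BT} J. Bar\'at and G. T\'oth, Improvements on the density of maximal 1-planar graphs, J. Graph Theory 88 (2018), 101--109.

\bibitem{Br} F. J. Brandenburg, D. Eppstein, A. Glei{\ss}ner, M. T. Goodrich, K. Hanauer and J. Reislhuber, On the density of maximal 1-planar graphs, Graph Drawing 2012, LNCS 7704 (2013), 327--338.

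\bibitem{BFKP} A. B\"ungener, J. Franz, M. Kaufmann and M. Pfister, A first view on the density of 5-planar graphs, arXiv:2505.24364.

\bibitem{BK} A. B\"ungener and M. Kaufmann, Improving the Crossing Lemma by characterizing dense 2-planar and 3-planar graphs, arXiv:2409.01733.

\bibitem{Do} T. Do\v{s}li\'c, Cyclical edge-connectivity of fullerene graphs and $(k,6)$-cages, J. Math. Chem. 33 (2003), 103--112.

\bibitem{EG} P. Erd\H{o}s and R. K. Guy, Crossing number problems, Amer. Math. Monthly 80 (1973), 52--58.

\bibitem{GM} B. Gr\"unbaum and T. S. Motzkin, The number of hexagons and the simplicity of geodesics on certain polyhedra, Canad. J. Math. 15 (1963), 744--751.

\bibitem{HOZD} Y. Huang, Z. Ouyang, L. Zhang and F. Dong, Determining the minimum size of maximal 1-plane graphs, arXiv:2502.11696.

\bibitem{K} M. Kaufmann, B. Klemz, K. Knorr, M. M. Reddy, F. Schr\"oder and T. Ueckerdt, The Density Formula: one lemma to bound them all, Graph Drawing 2024, LIPIcs 320.

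\bibitem{L} F. T. Leighton, Complexity Issues in VLSI, MIT Press, 1983.

\bibitem{OAI} OpenAI, The crossing number of complete graphs, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{PRTT} J. Pach, R. Radoi\v{c}i\'c, G. Tardos and G. T\'oth, Improving the Crossing Lemma by finding more crossings in sparse graphs, Discrete Comput. Geom. 36 (2006), 527--552.

\bibitem{PT} J. Pach and G. T\'oth, Graphs drawn with few crossings per edge, Combinatorica 17 (1997), 427--439.

\bibitem{W} H. Whitney, A theorem on graphs, Ann. of Math. 32 (1931), 378--390.

\end{thebibliography}

\end{document}
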